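\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Curves of every genus with isomorphic Jacobians]
{Pairs of curves over $\BQ$ of every genus\\ with isomorphic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\ge2$ we give a family of pairs of geometrically
non-isomorphic genus-$g$ curves whose unpolarized Jacobians are
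isomorphic over the ground field. Each family is defined over $\BQ$ and
has a rational parameter. Such families were found by Howe for $g=2$
and $g=3$. When $g\ge10$ and $g\equiv2\pmod 8$, our curves are
hyperelliptic and their Jacobians are generically absolutely simple.
For $g\ge6$ the isomorphism comes from two correspondences that behave
like the summands of the unit $\sqrt{-2}+\sqrt{-3}$. Separate
constructions handle genus $4$ and genus~$5$.
\end{abstract}

\maketitle

\section{Introduction}
\label{S-intro}

A curve can be recovered from its Jacobian together with the canonical
polarization, but not always from the Jacobian alone. Over the complex
numbers, examples of genus $2$ go back to Humbert. Ciliberto and van der
Geer~\cite{CvdG} gave examples of genus~$4$, and Howe~\cite{Howe3} gave
explicit examples of genus~$3$. Rotger~\cite{Rotger} showed that
arbitrarily many genus-$2$ curves can share a simple Jacobian. In large
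genus, Prasad~\cite{Prasad} obtained examples from Scott's integral
Gassmann triple~\cite{Scott}; see also~\cite{AKMS}. These curves are
covers of degree $203$ of a common base. The base and the branching can
be varied, but the method is not suited to small genera.

Over $\BQ$, Howe~\cite{Howe} constructed one-parameter families of such
pairs in genus $2$ and genus~$3$, including a genus-$2$ family with
absolutely simple Jacobians. Further examples of genus $2$ appear
in~\cite{GGR} and~\cite{Abdellatif}. For the weaker relation of isogeny,
Mestre~\cite{Mestre} found families in every genus; see
also~\cite{Smith}.

In this paper we remove the restriction on the genus from Howe's result.

\begin{theorem}
\label{T-main}
For every $g\ge2$ there are non-isotrivial curves $C$ and $C'$ of genus
$g$ over $\BQ(t)$ that are geometrically non-isomorphic and whose
Jacobians are isomorphic over~$\BQ(t)$.
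\end{theorem}

The two curves define distinct nonconstant maps from an open subset of
$\BP^1$ to the moduli space. Hence all but finitely many rational values
of $t$ give geometrically non-isomorphic curves over $\BQ$ with Jacobians
isomorphic over $\BQ$, and infinitely many geometrically distinct pairs
arise. The cases $g=2$ and $g=3$ are Theorems~1 and~3 of~\cite{Howe}. As
far as we know, it was not known even over $\BC$ that a pair exists in
every genus.

We also know of no earlier pair of genus greater than $4$ with simple
Jacobians. Our second theorem provides such pairs.

\begin{theorem}
\label{T-simple}
Suppose $g\ge10$ and $g\equiv2\pmod8$. Then the curves in
Theorem~{\rm\ref{T-main}} can be taken to be hyperelliptic, with
Jacobians whose geometric endomorphism algebra is $\BQ(\sqrt6)$. For all
rational $t$ outside a thin set, the specialized Jacobians are absolutely
simple.
\end{theorem}

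We do not obtain simple Jacobians in every genus. In prime genus $g$,
such a pair would give a Jacobian with multiplication by a totally real
field of degree~$g$.

In Section~\ref{S-covers} we describe the construction used for $g\ge6$.
It combines the two groups that underlie the classical Gassmann triples
of index~$8$ (see~\cite{BdS}). Separately they give a $3$-isogeny and a
$2$-isogeny; we arrange for the two isogenies to have the same source and
target, and then we add them. In Section~\ref{S-Galois} we find the
obstruction to carrying this out over a given field, and in
Section~\ref{S-application} we write down eight families for which it
vanishes. In Section~\ref{S-distinct} we show that the resulting curves
are not isomorphic, and in Section~\ref{S-simple} we prove
Theorem~\ref{T-simple}. Sections~\ref{S-four} and~\ref{S-five} treat
genus $4$ and genus~$5$. There we use Howe's idea of moving the kernel of
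an isogeny by an automorphism that does not respect the polarization.

An abelian variety has only finitely many principal polarizations up to
isomorphism~\cite{NN}. So if $\Jac C\cong\Jac C'$, it suffices to check
that one of the two curves is non-isotrivial. It also suffices to
construct our curves over a purely transcendental extension of~$\BQ$,
because we may then restrict to a general line.

\section{Double covers with isomorphic Jacobians}
\label{S-covers}

Let $K$ be a field of characteristic $0$, and let $\Gamma$ be the absolute
Galois group of $K(v)$. A cover of the $v$-line corresponds to a finite
$\Gamma$-set, its set of \emph{sheets}. An equivariant homomorphism
between the free abelian groups on the sheets of two covers is an integer
combination of orbits of pairs of sheets, so it is a correspondence
defined over~$K$. It induces a homomorphism of Jacobians. This is
compatible with sums and compositions, as one sees on divisors supported
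in unramified fibers.

Choose $b,w\in K^*$, and let $X$ be the rational quartic cover
$$v=w^2\Bigl(\frac{x^2}{2b}-1\Bigr)^2 .$$
It factors through the double cover $U\colon u^2=v$. Its inertia has cycle
types $2$, $2^2$, and $4$ over $w^2$, $0$, and $\infty$. Label its sheets
by $\BZ/4$ so that $x\mapsto-x$ is the map $\tau\colon j\mapsto j+2$. Then
$\Gamma$ acts through the dihedral group $D_4$ of order~$8$.

Let $Z$ be a second quartic cover, with discriminant $\delta\in K(v)^*$
and sign character~$\chi$. We always assume the following.
\begin{itemize}
\item[(i)] The geometric monodromy group of $Z$ contains $A_4$.
\item[(ii)] Either $Z$ has genus $0$, or $Z\times_{\BP^1}U$ has the same
genus as~$Z$.
\end{itemize}
Fiber products are understood to be normalized. Put
$Y=Z\times_{\BP^1}X$, and label the sheets of $Z$ by $\BP^1(\BF_3)$.

We will lift the actions on these sheets to signed permutations. Let $M$
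be the rank-$4$ lattice generated by symbols $[p]$ for nonzero
$p\in\BF_3^2$, with $[-p]=-[p]$. The group $\CA=\GL_2(\BF_3)$ acts on $M$,
and $\CA/\{\pm1\}=S_4$, with the determinant inducing the sign character.
Define
$$R[p]=\sum_{q\bmod\pm1}\det(p,q)\,[q],\qquad \det(p,q)\in\{0,\pm1\}.$$
Then $R$ is skew-symmetric, $R^2=-3$, and $ARA^{-1}=\det(A)R$ for
$A\in\CA$.

Next let $\zeta$ be a primitive eighth root of unity, and give
$\BZ[\zeta]$ the basis $1,\zeta,\zeta^2,\zeta^3$. Let $\CB$ be the group
of order $32$ generated by multiplication by $\zeta$ and by the
automorphisms $\sigma_i\colon\zeta\mapsto\zeta^i$ for odd~$i$. It permutes
the four coordinate lines through~$D_4$. Multiplication by
$S=\zeta+\zeta^3$ is skew-symmetric, $S^2=-2$, and $BSB^{-1}=\psi(B)S$ for
a character $\psi$ of $\CB$ with $\ker\psi=\langle\zeta,\sigma_3\rangle$.
The permutation action and $\psi$ identify $\CB/\{\pm1\}$ with
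$D_4\times\{\pm1\}$.

Let $W=M\otimes\BZ[\zeta]$, let $\Omega$ be the set consisting of its $16$
basis vectors and their negatives, and put
$$\CG=\{A\otimes B : A\in\CA,\ B\in\CB,\ \det A=\psi(B)\}.$$
This is a central extension of $S_4\times D_4$ by $\{\pm1\}$. Suppose that
the action of $\Gamma$ on the sheets of $Z$ and $X$ lifts to a continuous
homomorphism $\rho\colon\Gamma\to\CG$. Let $C$ and $C'$ be the covers with
sheets $\Omega$, on which $\Gamma$ acts by $\rho$ and by $\chi\rho$
respectively. Both are double covers of~$Y$.

The elements of order $3$ in $\CG$ lie in $\SL_2(\BF_3)\otimes1$. So any
subgroup whose image in $S_4$ contains $A_4$ contains
$\SL_2(\BF_3)\otimes1$. If it is also transitive on the sheets of $X$, it
is transitive on~$\Omega$. In particular $C$ and $C'$ are geometrically
connected.

\begin{proposition}
\label{P-iso}
The Jacobians of $C$ and $C'$ are isomorphic over $K$.
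\end{proposition}

\begin{proof}
Let $\BZ[Y]$ be the free abelian group on the sheets of $Y$. Sending an
element of $\Omega$ to the pair (its sheet, itself) identifies
$\BZ[\Omega]$ with the group of pairs in $\BZ[Y]\times W$ whose
coordinates are congruent modulo~$2$. Put
$$\eps=1\otimes S+R\otimes1,\qquad \eps'=1\otimes S-R\otimes1 .$$
Then $\eps\eps'=\eps'\eps=-2+3=1$, and both maps intertwine $\rho$ with
$\chi\rho$.

Let $\Sigma$ be the $4\times4$ matrix of ones, and let $P$ be the
adjacency matrix of the $4$-cycle on $\BZ/4$. Modulo $2$ we have
$R\equiv\Sigma-1$ and $S\equiv P=\Sigma-1-\tau$. Put $E=\Sigma$ if $Z$ has
genus $0$, and $E=P-1-\tau$ otherwise. The equivariant endomorphism
$$\eps_0=1\otimes\tau+\Sigma\otimes1+1\otimes E$$
of $\BZ[Y]$ is congruent to both $\eps$ and $\eps'$ modulo~$2$.

The term $\Sigma\otimes1$ factors through $X$, so it vanishes on
$\Jac Y$. The term $1\otimes\Sigma$ factors through~$Z$. The term
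$1\otimes(P-1-\tau)$ factors through the endomorphism $\iota-1$ of
$\Jac(Z\times_{\BP^1}U)$, where $\iota$ is the involution over~$Z$.
By~(ii), then, $1\otimes E$ vanishes on $\Jac Y$, and $\eps_0$ acts there
as the involution~$\tau$.

The pairs $(\eps_0,\eps)$ and $(\eps_0,\eps')$ preserve $\BZ[\Omega]$, so
they give homomorphisms $\Jac C\to\Jac C'$ and $\Jac C'\to\Jac C$
over~$K$. Either composite comes from $(\eps_0^2,1)$. Twice its
difference from the identity factors through the endomorphism
$\eps_0^2-1=0$ of $\Jac Y$. Thus both composites are the identity.
\end{proof}

We may multiply $\rho$ by the quadratic character of any polynomial
in~$v$. This changes the sign of the inertia at the zeros of odd order
and possibly at~$\infty$. We use this freedom to arrange that, away from
$0$, $w^2$, and $\infty$:
\begin{itemize}
\item the inertia has order $3$ wherever $Z$ has cycle type $3$;
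\item where $Z$ is unramified, the inertia is $-1$ at $m$ chosen rational
points, which we call the \emph{extra points}, and is trivial elsewhere.
\end{itemize}

The index of an inertia generator on $\Omega$ (that is, $32$ minus its
number of cycles) is its index on the sheets of $Y$ plus the codimension
of its fixed space in~$W$. The following table lists these two numbers
for the cases we need. The columns give the cycle type of~$Z$.
$$\begin{array}{c|ccccc}
 &1&2&3&2^2&4\\ \hline
v=w^2&4+8&6+8&10+12&&\\
v=0&&8+8&&8+8&\\
v=\infty&12+16&&&12+16&12+12\\
\text{elsewhere}&&4+8&8+8&&
\end{array}$$
An extra point has index $0+16$. To check the table, note that the lifts
to $\CA$ of elements of types $2$, $3$, $2^2$, $4$ have eigenvalues
$$(1,1,-1,-1),\quad \pm(1,1,e^{2\pi i/3},e^{-2\pi i/3}),\quad(i,i,-i,-i),
\quad(\zeta,\zeta^3,\zeta^5,\zeta^7).$$
The lifts to $\CB$ of a $4$-cycle have eigenvalues
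$\zeta,\zeta^3,\zeta^5,\zeta^7$. Over $v=0$, the lifts with $\psi=1$ have
eigenvalues $i,i,-i,-i$. All other lifts that occur, apart from $\pm1$,
have eigenvalues $1,1,-1,-1$. The genus $g$ of $C$ is determined by the
Riemann--Hurwitz formula: $2g+62$ is the sum of the indices.

\section{Galois restrictions}
\label{S-Galois}

We now determine when $\rho$ exists. Write $(\,\cdot\,,\cdot\,)$ for
quaternion symbols in the Brauer group, and write $\equiv$ for equality
modulo squares. If a quartic cover $V$ has trace form
$\langle a_1,\dots,a_4\rangle$ and discriminant $d$, put
$$s(V)=\sum_{i<j}(a_i,a_j)+(2,d)\in\Br K(v).$$
Serre~\cite[Th\'eor\`eme~1]{SerreWitt} proved that $s(V)$ is the
obstruction to lifting the action on the sheets of $V$ to the double cover
of $S_4$ in which transpositions lift to elements of order $2$ and double
transpositions to elements of order~$4$. This double cover is~$\CA$.

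\begin{proposition}
\label{P-obstruction}
The lift $\rho$ exists if and only if the class
$$\beta=s(Z)+(-2\delta,v)+\bigl(b,\,v(v-w^2)\bigr)$$
vanishes in $\Br K(v)$.
\end{proposition}

\begin{proof}
The obstruction is the sum of $s(Z)$ and the obstruction to lifting the
pair $(X,\chi)$ to~$\CB$. The group $\ker\psi$ has the relations
$\zeta^4=-1$, $\sigma_3^2=1$, and $\sigma_3\zeta\sigma_3=\zeta^3$. As an
extension of $D_4$ it is therefore the preimage of $D_4$ in $\CA$, and it
contributes $s(X)$. We have $\CB=\ker\psi\rtimes\langle\sigma_5\rangle$.
Conjugation by $\sigma_5$ negates the elements that exchange the two
sheets of $U$ and fixes the others. So the obstruction for $\CB$ is
$s(X)+(v,\delta)$.

Put $d=w^2-v$. The trace form of $X$ is $\langle1,v,2b,2bvd\rangle$, and
$(v,d)=0$. Hence
$$s(X)=(2b,-vd)+(v,-1)+(2,d)=(b,-vd)+(-2,v),$$
and the formula follows.
\end{proof}

We will use Faddeev's exact sequence~\cite[\S6.9]{GS}. It says that a
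class in $\Br K(v)$ with trivial residues on the affine line comes from
$\Br K$, and that if a class has trivial residue at all closed points of
$\BP^1$ but one rational point, then its residue there is trivial too.
The local behavior of $s(Z)$ is as follows.
\begin{itemize}
\item At a point of type $2$, let $\Delta$ be the discriminant of the two
unramified sheets. The trace form is $\langle2,2\pi,2,2\Delta\rangle$ for
a uniformizer $\pi$, so $s(Z)=(\pi,\Delta)$ has residue~$\Delta$.
\item At a point of type $3$, the class $s(Z)$ is locally zero, because
$\CA\to S_4$ splits over~$S_3$. There we have $\delta\equiv-3$.
\end{itemize}
So at a point $v=v_0\ne0,\infty$ the residue of $\beta$ is the product of
a factor $\Delta v_0$, present when $Z$ has type $2$, and a factor $b$,
present when $v_0=w^2$.

\section{Application of the construction}
\label{S-application}

The table below lists eight patterns of cycle types for $Z$. By
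Section~\ref{S-covers}, each gives curves of genus $g_0+8m$. We name the
rows by $g_0$. Every $g\ge6$ occurs, with $m\ge1$ in row~$2$.
$$\begin{array}{c|cccl}
g_0&v=w^2&v=0&v=\infty&\text{elsewhere}\\ \hline
2&2&2&4&2\\
6&3&2^2&4&2\\
7&1&2&4&2,\ 2\\
8&3&2&2^2&2\\
9&1&2^2&4&2,\ 3\\
11&1&2&2^2&2,\ 3\\
12&2&2^2&1&2,\ 3\\
13&1&2^2&4&2,\ 2,\ 2
\end{array}$$
Condition~(ii) holds in every row. In rows $6$, $9$, and $13$ the curve
$Z$ has genus $1$ and $Z\times_{\BP^1}U\to Z$ is unramified; in the other
rows $Z$ has genus~$0$. Condition~(i) is clear when there is a point of
type~$3$. It holds in rows $2$ and $7$ because the monodromy group is
generated by transpositions. Our family for row $13$ specializes to one
with a point of type $3$, so (i) holds there as well.

\begin{proposition}
\label{P-families}
Each row can be realized, with $\beta=0$, over a purely transcendental
extension $K$ of $\BQ$. For row $2$ we can take $K=\BQ$.
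\end{proposition}

\begin{proof}
We take $b=1$ except in row~$2$. When $Z$ is unramified over $w^2$, we let
$w$ be an indeterminate. Every conic mentioned below has a rational point.

\emph{Rows $2$, $6$, $7$, $9$, and $13$.} Let $Z$ be the curve
$$y^4+avy^2+2v^2y+cv^2-v^3=0.$$
Over $K((1/v))$ this is the cover obtained by adjoining a fourth root
of~$v$. There the trace form is $\langle1,v,1,-1\rangle$ and
$\delta\equiv-v$, so $s(Z)=(-2,v)=(-2\delta,v)$. Also $v(v-w^2)$ is a
square there. Thus $\beta$ vanishes in $\Br K((1/v))$, and to prove
$\beta=0$ we need only check the residues away from $0$ and~$\infty$.

Setting $v=u^2$ and $y=uz$ turns the equation into
$z^4+az^2+2uz+c-u^2=0$. So $Z$ has type $2^2$ over $v=0$ when
$c\ne0,a^2/4$, and has type $2$ there when $c=0$ and $a\ne0,-1$. Put
$N=-2z^2-a$. At a ramification point we have $u=zN$, and substituting
gives
\begin{equation}
\label{E-cubic}
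2N^3+(2a-3)N^2-4aN+4c-a^2=0,\qquad v=-\tfrac12(N+a)N^2 .
\end{equation}
The two other roots $z$ have discriminant $4N$. So at a point of type $2$
we have $\Delta\equiv vN$. When $b=1$, what we need is that each such $N$
be a square in the field~$K(N)$.

For row $13$, let $p$ and $q$ be indeterminates, and put
$$r=\frac{(q+1)(q+3)}{2p}-p,\qquad a=\frac32+2q-p^2,\qquad 4c=a^2-2r^2 .$$
The cubic in \eqref{E-cubic} is then $2\bigl(N(N+q)^2-(pN+r)^2\bigr)$, so
$N$ is a square in $K(N)$. Over $\BC$ a general pair $(a,c)$ arises in
this way, as one sees by choosing square roots of the three values of~$N$.

For rows $9$ and $6$, put $a=3n^2-9/2$ and $c=-a^2(9+8a)/108$. The cubic
becomes $2(N+2a/3)^2(N-n^2)$. The double root gives a point of type $3$
over $v=(a/3)^2(3-2n^2)$, and the simple root is a square. For row $9$ let
$n$ be an indeterminate. For row $6$ let $K$ be the function field of the
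conic on which $3-2n^2$ is a square, and take $w^2=(a/3)^2(3-2n^2)$.

For rows $7$ and $2$, put $c=0$. The root $N=-a$ corresponds to $v=0$. The
other roots satisfy $N_1+N_2=3/2$ and $a=-2N_1N_2$, and they give the
branch points $v_i=N_i^3(1-N_i)$. For row $7$ let $p$ be an indeterminate,
and take $N_{1,2}=\bigl(p\pm\sqrt{3/4-p^2}\,\bigr)^2$. For row $2$ take
$$N_1=\frac{169}{289},\qquad N_2=\frac{529}{578},\qquad b=N_2,\qquad
w^2=v_2=N_2^2\Bigl(\frac{23\cdot7}{578}\Bigr)^2 .$$
The residues at $v_1$ and $v_2$ are the squares $N_1$ and $bN_2$.

\emph{Rows $8$, $11$, and $12$.} Let $\theta=6p^2$, and let $Z$ be the
$y$-line with
$$v=v_0+\lambda\,\frac{y-3(1+\theta)/4}{(y^2-3\theta)^2}.$$
It has type $2^2$ over $\infty$ and type $3$ over $v_0$. It is simply
ramified at $y=1$ and $y=\theta$, over the points
$$v_1=v_0+\frac{\lambda}{4(1-3\theta)},\qquad
v_2=v_0+\frac{\lambda}{4\theta^2(\theta-3)} .$$
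The corresponding discriminants are $\Delta_1=-2(1-3\theta)$ and
$\Delta_2=-2\theta(\theta-3)$, up to squares. Given $z\in K$, choose
$\lambda$ and $v_0$ so that $v_1=\Delta_1$ and $v_2=\Delta_2z^2$. This
gives
$$v_0=-2\,\frac{(1-3\theta)^2-\theta^3(\theta-3)^2z^2}{(1-\theta)^3}.$$

The residues of $\beta$ away from $0$ and $\infty$ are trivial by
construction. Since $\delta\equiv-3$ at $v_0$, we find
$-2\delta\equiv\Delta_1\Delta_2(v-v_1)(v-v_2)$. If $z\ne0$, the residue of
$\beta$ at $0$ is $\Delta_1v_1\Delta_2v_2$. If $z=0$, it is
$\Delta_2\cdot\Delta_1\Delta_2v_1$. Both are squares, so $\beta$ is
constant. Evaluating at $v_0$ gives $\beta=(6,v_0)$. The numbers $-2$ and
$1-\theta$ and the numerator in the formula for $v_0$ are all norms from
$K(\sqrt6)$, so $\beta=0$.

For row $11$ take $z=0$ and let $p$ be an indeterminate. For row $8$ take
$z=0$, so that $v_0\equiv12p^2-2$. Work over the function field of the
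conic on which this is a square (it has a point with $p=1/2$), and take
$w^2=v_0$. For row $12$ let $z$ be an indeterminate, and work over the
conic on which $v_1=36p^2-2$ is a square. Replace $v$ by $1/v$, which does
not change the expression $s(Z)+(-2\delta,v)$, and take $w^2=1/v_1$.
\end{proof}

Outside row $2$ we take the $m$ extra points to be further indeterminates.

\section{Distinguishing the curves}
\label{S-distinct}

In this section we work over $\BC$. After a finite \'etale base change,
$\rho$ extends over the space of parameters for which the branch points
remain distinct. If the geometric generic members of the families $C$ and
$C'$ were isomorphic, they would be isomorphic along every arc in this
space. We will compare their stable models when two branch points collide.

Suppose two branch points, with local monodromies $g_1$ and $g_2$, collide
to order $e$, while the others stay apart. Let $H=\langle g_1,g_2\rangle$,
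let $h=g_1g_2$, and let $H'$ be the group generated by the other local
monodromies. By the theory of admissible covers~\cite{HM}, after a
ramified base change the cover has a nodal model whose special fiber has:
\begin{itemize}
\item a \emph{small} component, branched over at most three points, for
each orbit of~$H$;
\item a \emph{main} component for each orbit of $H'$;
\item a node of thickness $e/\ell$ for each cycle of $h$ of length~$\ell$.
\end{itemize}
The stable model is obtained by repeatedly deleting rational tails and
then contracting chains of rational curves. Thicknesses add along a chain.

\begin{lemma}
\label{L-collision}
Suppose $Z$ has type $2$ or $3$ over $w^2$, and that another branch point
of $Z$, of type $2$, collides with $w^2$. Suppose the two local
monodromies of $Z$ generate a group $S_3$. Then $C$ and $C'$ have
different stable models. In particular they are not isomorphic, and at
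least one has singular stable reduction.
\end{lemma}

\begin{proof}
Call the sheet of $Z$ fixed by $S_3$ the fourth sheet. After conjugating
in $\CG$ we may write $g_1=A\otimes\sigma_5$ for an involution $A\in\CA$.
There are an element $A_3\in\CA$ of order $3$ and an involution
$\kappa=\pm1\otimes\sigma_3$ such that
$$H=\langle A\otimes\sigma_5,\ A_3\otimes1\rangle\times\langle\kappa\rangle
\cong S_3\times\BZ/2 .$$
If $Z$ has type $2$ over $w^2$, then $h=(A_3\otimes1)\kappa$. If it has
type $3$, then $h=(AA_3\otimes\sigma_5)\kappa$. Passing from $C$ to $C'$
replaces $A$ with~$-A$.

On the eight signed basis vectors of $M$, one of the groups
$\langle\pm A,A_3\rangle$ has orbits of sizes $3,3,2$, and the other has
orbits of sizes $6,1,1$. Exchanging $C$ and $C'$ if necessary, we assume
that $\langle A,A_3\rangle$ is the former. The map $\sigma_5$ fixes $1$ and
$\zeta^2$ and negates $\zeta$ and $\zeta^3$. The map $\sigma_3$ fixes $1$,
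negates $\zeta^2$, and exchanges $\zeta$ and $\zeta^3$. From this we read
off the orbits of $H$ on $\Omega$:
$$\begin{array}{c|cc}
&\text{over the first three sheets}&\text{over the fourth sheet}\\ \hline
C&3,\ 3,\ 6,\ 12&2,\ 2,\ 2,\ 2\\
C'&6,\ 6,\ 6,\ 6&1,\ 1,\ 2,\ 4
\end{array}$$
The group $H'$ contains $h$ and does not fix the fourth sheet of $Z$. It
is transitive on the sheets of $X$, because it contains the inertia
at~$\infty$.

\emph{Case 1.} Suppose $Z$ has type $2$ over $w^2$. Then the image of $H'$
in $S_4$ contains a $3$-cycle and is transitive, so $H'$ is transitive on
$\Omega$ and there is only one main component. The nonseparating nodes
therefore lie on the small components with more than one node. For $C$
there are two such components, on which $h$ has cycle lengths $(6,6)$ and
$(1,1)$. For $C'$ there are also two, with cycle lengths $(3,3)$ and
$(2,2)$. The total thickness of the nonseparating nodes is $7e/3$ for $C$
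and $5e/3$ for~$C'$.

\emph{Case 2.} Suppose $Z$ has type $3$ over $w^2$. Then $h$ is an
involution with the same cycle type for $C$ and $C'$, so the two nodal
models have the same total thickness. Each small component over the first
three sheets has at least two nodes. Over the fourth sheet, the cycle
lengths of $h$ on the four orbits are $(2)$, $(2)$, $(2)$, $(1,1)$ for $C$,
and $(1)$, $(1)$, $(2)$, $(2,2)$ for~$C'$. So each curve has three small
rational tails. Their total thickness is $3e/2$ for $C$ and $5e/2$
for~$C'$. It remains to show that no new tails appear when these are
deleted. For this it suffices to show that every $H'$-orbit $O$ contains
two cycles of $h$ lying over the first three sheets.

The orbit $O$ maps onto the sheets of $X$, so $4$ divides $\#O$. It maps
with equal fibers onto an $H'$-orbit of sheets of $Z$, so at least half of
$O$ lies over the first three sheets. If that part of $O$ is a single
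cycle of $h$, then $\#O=4$, and $O$ maps bijectively to the sheets of~$X$.
Its other two elements are then fixed by $h$. They lie over the fourth
sheet of $Z$ and over the lines spanned by $1$ and $\zeta^2$. But $h$ acts
on these two lines of $W$ with opposite signs, a contradiction.
\end{proof}

\begin{proposition}
\label{P-distinct}
In rows $6$, $7$, $8$, $9$, $11$, $12$, and $13$, and for every $m\ge0$,
the curves $C$ and $C'$ are geometrically non-isomorphic and
non-isotrivial.
\end{proposition}

\begin{proof}
We hold the extra points fixed at general positions.
Lemma~\ref{L-collision} applies to three of the rows directly.

In row $6$, let $a\to-3/2$. The limiting fiber over $v=1/4$ has a triple
point and a simple point, so the two local monodromies generate~$S_3$.

In row $8$, let $\theta\to3$. Then $v_1/v_0=(1-\theta)^3/(1-3\theta)\to1$.
The function $(v-v_0)/\lambda$ tends to $1/((y-3)(y+3)^2)$, which has
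degree $3$, so again the group is~$S_3$.

In row $12$, let $\theta\to1$ with $v_0/\lambda$ fixed. The two simple
ramification points merge into one of index~$3$.

In the remaining rows $w$ is free. Let $w^2$ approach the point of type
$3$ in rows $9$ and $11$, and the branch point given by a root $N$ of
\eqref{E-cubic} in rows $7$ and~$13$. The main components of the limits
are connected curves $C_0$ and $C_0'$ of the kind constructed in
Section~\ref{S-covers}, with $Z$ now ramified over~$w^2$.
Lemma~\ref{L-collision} applies to this pair. For rows $9$ and $11$ we
have just seen this. For rows $7$ and $13$, let $N$ tend to $-2a/3$, where
it meets a second root and the two branch points merge into one of
type~$3$. So $C_0$ and $C_0'$ are not isomorphic, and at least one of them
varies with the remaining parameters. The small components are branched
over three points, so they do not vary. Hence the limits of $C$ and $C'$
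are not isomorphic, and at least one of them varies.
\end{proof}

Propositions~\ref{P-iso}, \ref{P-families}, and~\ref{P-distinct} prove
Theorem~\ref{T-main} for all $g\ge6$ with $g\not\equiv2\pmod8$.

\section{Proof of Theorem~\ref{T-simple}}
\label{S-simple}

Take the covers over $\BQ$ from row $2$, with $m\ge1$ extra points. Let
$m-1$ of these be rational numbers, and let the last be the
indeterminate~$t$. The indices on the sheets of $Y$ add up to
$6+8+12+4=30$, so $Y$ has genus~$0$. Thus $C$ and $C'$ are hyperelliptic
of genus $2+8m$.

Let $\mathcal W$ be the complex local system on the $v$-line defined by
$W$, before we twist by the character $\chi_t$ of $v-t$. Its monodromy
group contains $\SL_2(\BF_3)\otimes1$. The character of $\SL_2(\BF_3)$ on
$M$ has norm $2$, so its commutant is $\BQ(R)$. An endomorphism of
$\mathcal W$ therefore has the form $1\otimes T_0+R\otimes T_1$. The
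inertia at $0$, $w^2$, and $v_1$ generates $\CB$ modulo $\pm1$. So $T_0$
commutes with $\CB$, and $BT_1B^{-1}=\psi(B)T_1$ for all $B\in\CB$. Using
$\zeta$, $\sigma_3$, and $\sigma_5$, we see that $T_0$ is a scalar and
$T_1$ is a multiple of~$S$. Since $(R\otimes S)^2=6$, the local system
$\mathcal W$ is the sum of two non-isomorphic irreducible local systems of
rank~$8$. Also $R\otimes S$ gives an action of $\BQ(\sqrt6)$ on $\Jac C$
up to isogeny.

As $t$ varies, the groups
$H^1(C,\BC)=H^1(\BP^1,j_*(\mathcal W\otimes\chi_t))$ form the middle
convolution of $\mathcal W$ with the quadratic character; here $j$ is the
inclusion of the complement of the branch points. By a theorem of
Katz~\cite[\S2.9]{Katz} (see also~\cite{DR}), this operation takes an
irreducible local system of rank greater than $1$ to an irreducible local
system, and repeating it returns the original. So the commutant of the
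monodromy on $H^1(C,\BC)$ has dimension~$2$.

The inertia on $\Omega$ has order $2$ at every finite branch point. Hence,
when $t$ reaches such a point, the branch points of $C\to Y$ collide at
most in pairs, and $C$ acquires only nodes. The local monodromies at
finite values of $t$ are therefore unipotent. They generate the monodromy
group, so its Zariski closure is connected, and it is nontrivial because
its commutant has dimension~$2$. In particular $C$ is not isotrivial.
Every geometric endomorphism of $\Jac C$ commutes with a subgroup of
finite index of the monodromy group, and hence with the whole group. So
the geometric endomorphism algebra is $\BQ(\sqrt6)$.

Let $\alpha\colon\Jac C\to\Jac C'$ be the isomorphism of
Proposition~\ref{P-iso}. The Rosati adjoint of a correspondence is its
transpose, so
$$\alpha^\dagger\alpha=-\eps^2=5-2R\otimes S=5-2\sqrt6 .$$
If $C$ and $C'$ were geometrically isomorphic, then $\alpha$ would become
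an element of $\BQ(\sqrt6)$ with square $5-2\sqrt6$. There is no such
element.

Finally, for rational $t$ outside a thin set, the Galois image on an
$\ell$-adic Tate module is the same as for the generic
fiber~\cite[\S10.6]{SerreMW}. By Faltings' theorem over finitely generated
fields~\cite{Faltings}, the geometric endomorphism algebra, tensored with
$\BQ_\ell$, is the commutant of any small enough open subgroup of this
image. So for these $t$ it is still the field $\BQ(\sqrt6)$, and the
Jacobian is absolutely simple. \qed

\section{Curves of genus $4$}
\label{S-four}

We will glue a genus-$2$ curve to its Galois conjugate in two ways. As
usual, we identify the $2$-torsion of a genus-$2$ Jacobian with the even
sets of Weierstrass points modulo complements. Notation from the previous
sections is now released.

Let $L=\BQ(t)(\sqrt2)$, with conjugation $\sigma$ over $\BQ(t)$. Put
$$n=(2+\sqrt2)\,\frac{t+\sqrt2}{t-\sqrt2},\qquad a=1-n,\qquad
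c=\frac1{1+n},\qquad T=2+2n^2 .$$
Then $n^\sigma=2/n$ and $T=a^2+c^{-2}$. Let $X$ be the curve
$$y^2=f(x)=(x^4-Tx^2+1)(x-a)(x-c)$$
over $L$, and let $\Xi$ be the set of roots of the quartic factor. The
correspondence in the following lemma is a case of
Mestre's~\cite{Mestre}.

\begin{lemma}
\label{L-RM}
The Jacobian of $X$ has an automorphism over $L$ that acts on the
$2$-torsion as the permutation that negates the elements of $\Xi$ and
exchanges $a$ and~$c$.
\end{lemma}

\begin{proof}
Put $\ell(x,x')=xx'-c(x+x')+ac$. On the curve
$(x^2-c^2)(x'^2-c^2)=c^2(c^2-a^2)$ we have the identities
\begin{align*}
x^4-Tx^2+1&=(x^2-c^2)(x^2+x'^2-T),\\
2c(x-a)(x-c)(x'-a)(x'-c)&=(a+c)\,\ell(x,x')^2,\\
(x'+c)\,\ell(x,x')\,\ell(-x,x')&=2c^2(c-a)\,x'(x'-a).
\end{align*}
Since $c-a=cn^2$, the first two show that the further equation
$$yy'=\frac{cn}{\sqrt2}\,(a+c)\,\ell(x,x')\,(x^2+x'^2-T)$$
defines a symmetric correspondence of bidegree $(2,2)$ on~$X$. Let $\eta$
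be the induced endomorphism of $\Jac X$.

Applying the correspondence twice to a point $(x,y)$ gives twice that
point, together with two points over $-x$. By the third identity,
$\ell(x,x')\ell(-x,x')/f(x')$ is an odd function of $x'$, so these two
points are exchanged by the hyperelliptic involution. Thus $\eta^2=2$, and
$1+\eta$ is an automorphism.

The correspondence sends the Weierstrass point $\xi\in\Xi$ to the sum of
the Weierstrass points $\pm1/\xi$. It sends $a$ to the fiber over $x'=0$.
Hence $\eta\{\xi,a\}=\{\pm1/\xi\}=\{\xi,-\xi,a,c\}$, and so
$(1+\eta)\{\xi,a\}=\{-\xi,c\}$. The classes $\{\xi,a\}$ generate the
$2$-torsion.
\end{proof}

Consider the involutions
$$\mu_1(x)=\frac{x+1}{x-1},\qquad \mu_2(x)=\frac{1-x}{1+x}=-\mu_1(-x).$$
The set $\Xi$ is defined by $(x-1/x)^2=2n^2$, so each $\mu_i$ maps $\Xi$
to the corresponding set for $X^\sigma$. Also $\mu_1(a)=a^\sigma$ and
$\mu_2(c)=c^\sigma$. Let $C_i$ be the normalization of the curve
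$x'=\mu_i(x)$ in $X\times X^\sigma$. Because $\mu_i$ is an involution
defined over $\BQ$, this curve descends to a curve over $\BQ(t)$ in the
Weil restriction of~$X$. It is a $(\BZ/2)^2$-cover of the $x$-line with
seven branch points, so it has genus~$4$.

Pullback gives an isogeny over $\BQ(t)$ from the Weil restriction $J$ of
$\Jac X$ to $\Jac C_i$. The canonical polarization pulls back to twice the
product polarization, so the isogeny has degree~$16$. Each of the five
branch points common to $X$ and $X^\sigma$ has the same pullback to $C_i$
from either curve. The kernel is therefore the graph of the map on
$2$-torsion induced by the bijection $\gamma_i$ of Weierstrass points that
equals $\mu_i$ on $\Xi$ and sends $a$ to $a^\sigma$ and $c$ to~$c^\sigma$.
The Weil restriction of the automorphism in Lemma~\ref{L-RM} is an
automorphism of $J$ over $\BQ(t)$. It takes the graph of $\gamma_1$ to the
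graph of $\gamma_2$, because $\mu_2(x)=-\mu_1(-x)$. So $\Jac C_1$ and
$\Jac C_2$ are isomorphic over~$\BQ(t)$.

Over $\BC$ we may use $n$ as the parameter. The branch points of $C_1$ are
$\Xi\cup\{a,c,-1/c\}$, and those of $C_2$ are $\Xi\cup\{a,c,-1/a\}$. Let
$n\to-1+i$, so that $a\to2-i$ and $c\to-i$. The seven branch points of
$C_2$ remain distinct, so its limit is smooth. For $C_1$ the points $c$
and $-1/c$ collide, and the stable limit is two copies of $X$ meeting at a
point. So $C_1$ is non-isotrivial and is not geometrically isomorphic
to~$C_2$. This proves Theorem~\ref{T-main} for $g=4$. \qed

\section{Curves of genus $5$}
\label{S-five}

Here we use two double covers of one of Howe's genus-$2$ curves. Let $k$
and $s$ be indeterminates, and put
$$t=-2k^2,\quad r=\frac t2,\quad q_2=\frac{t^2+t+1}{t^2},\quad
q_0=\frac1{4t^2},\quad Q(x)=x^4+q_2x^2+q_0 .$$
Let $Y$ be a quadratic twist, to be specified below, of the curve
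$y^2=(x^2-r)Q(x)$.

\begin{lemma}
\label{L-transvection}
The Jacobian of $Y$ has an automorphism over $\BQ(k)$ that acts on the
$2$-torsion as the transposition of $\sqrt r$ and $-\sqrt r$.
\end{lemma}

\begin{proof}
The functions $x^2$ and $1/x^2$ give double covers $\pi_1$ and $\pi_2$
from $Y$ to elliptic curves. As in~\cite[\S3]{Howe}, up to a common twist
these curves are
$$y^2=x\bigl(x^2+2(t^2+1)x+t^2(t^2+1)\bigr),\qquad
y^2=x\bigl(x^2-4(t^2+1)x+4(t^2+1)\bigr),$$
and both maps send $\pm\sqrt r$ to $(0,0)$. The standard $2$-isogeny
$\varphi$ from the first curve to the second kills $(0,0)$ and sends the
other points of order $2$ to $(0,0)$. Put $\nu=\pi_2^*\varphi\pi_{1*}$.
Since $\pi_{1*}\pi_2^*=0$, we have $\nu^2=0$, so $1+\nu$ is an
automorphism. The map $\nu$ sends an even set of Weierstrass points to
$\{\pm\sqrt r\}$ if the set contains exactly one of these two points, and
to $0$ otherwise.
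\end{proof}

Define $a$ and $b$ by $2a+b=q_2$ and $r^2+(2a-b)r+q_0=0$. One checks that
$a$, $b-2r$, and $b^2-4q_0$ are nonzero. Put
$$\Psi=(x-x')(xx'+r),\qquad \Phi=x^2x'^2+2ax'^2+bxx'+q_0+s\Psi,$$
and let $E\subset\BP^1\times\BP^1$ be the curve $\Phi=0$ over $\BQ(k,s)$.
The branch points of the double covers $x$ and $x'$ on $E$ are the roots
of
\begin{align*}
d_1(x)&=(sx^2+bx-sr)^2-4(x^2-sx+2a)(srx+q_0),\\
d_2(x)&=(sx^2-bx-sr)^2-4(x^2+sx)(2ax^2-srx+q_0).
\end{align*}
At $s=0$, the only multiple root of the quartic form $d_1$ is a double
root at $\infty$, and the only multiple root of $d_2$ is a double root
at~$0$. For small $s$, the two large roots of $d_1$ are asymptotic to
$\xi/s$, where $\xi^2+2(b-2r)\xi+b^2-4q_0=0$. This quadratic has
discriminant $-32ar\ne0$. So $d_1$ is separable and $E$ is smooth of
genus~$1$. As $s\to\infty$, both $d_i/s^2$ tend to $(x^2-k^2)^2$. Since
$Q(k)=-4ar\ne0$, neither $d_i$ has a root in common with $(x^2-r)Q(x)$.

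We have
$$\Phi(x,x)=Q(x),\quad \Phi(x,-r/x)=-\frac{2ar(x^2-r)}{x^2},\quad
\Phi(-r/x',x')=2a(x'^2-r).$$
So the function $\Psi$ on $E$ has odd order exactly on the set $D$
consisting of the four points $(\xi,\xi)$ with $Q(\xi)=0$ and the two
points $(\pm\sqrt r,\mp\sqrt r)$. Because $-r=k^2$, the same formulas show
that the norms of $\Psi$ with respect to $x$ and $x'$ are both given by
the polynomial $2a(x^2-r)Q(x)$, up to squares. We take $Y$ to be
$y^2=2a(x^2-r)Q(x)$. Let $\pi\colon Z\to E$ be the double cover
$z^2=\Psi$, with involution $\iota$, and let $A=\Jac Z/\pi^*\Jac E$. Then
$A$ has dimension~$3$.

We now apply the bigonal construction of Donagi and
Pantazis~\cite{Donagi,Pantazis}. Let $C$ be the smooth curve of pairs
$\{z_1,z_2\}$ of points of $Z$ that lift a fiber of $x\colon E\to\BP^1$.
The product $z_1z_2$ gives a double cover $C\to Y$. Its branch divisor $B$
has one point over each root of $d_1$, so $C$ has genus~$5$. Define $C'$
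and $B'$ in the same way, using $x'$ and~$d_2$.

\begin{lemma}
\label{L-bigonal}
The Jacobians of $C$ and $C'$ are isomorphic over $\BQ(k,s)$.
\end{lemma}

\begin{proof}
Let $\gamma\colon\Jac Z\to\Jac C$ send a point $z_1$ to the sum of the two
pairs containing it. It sends $z_1+\iota z_1$ to a fiber of $C\to\BP^1$,
so it factors through~$A$. Its image has norm zero in $\Jac Y$, and
$\gamma^\dagger\gamma=1-\iota$.

The Prym variety $P$ of $\pi$ maps to $A$ with degree $4$, and $1-\iota$
is multiplication by $2$ on~$P$. So the polarization that $\gamma$ induces
on $A$ has degree $64/4=16$. The polarization induced on $\Jac Y$ by
pullback to $C$ also has degree $16$. Hence $A\times\Jac Y\to\Jac C$ is an
isogeny of degree~$16$.

For an even subset $I$ of $D$, let $[I]\in A$ be the class of the sum of
the ramification points of $\pi$ over $I$, minus $\#I/2$ fibers of~$\pi$.
The map $\gamma$ sends the ramification point over $p\in D$ to the
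pullback of the Weierstrass point $x(p)$ of~$Y$. So the kernel of our
isogeny contains all pairs $([I],x(I))$, and by counting it consists of
these pairs. Likewise $\Jac C'$ is the quotient of $A\times\Jac Y$ by the
pairs $([I],x'(I))$. The sets $x(I)$ and $x'(I)$ differ by the
transposition of $\pm\sqrt r$. Lemma~\ref{L-transvection} therefore gives
an automorphism of $A\times\Jac Y$ that takes one kernel to the other.
\end{proof}

The Jacobian of $C$ has an elliptic factor with nonconstant $j$-invariant,
so $C$ is not isotrivial. Suppose that $C$ and $C'$ are geometrically
isomorphic. Then the involutions of the two covers of $Y$ become two
involutions of~$C$. If their product has odd order, they are conjugate,
and so some automorphism of $Y$ takes $B$ to~$B'$. If their product has
even order, the involution among its powers commutes with both, and it
descends to a nontrivial automorphism of $Y$ that preserves~$B$.

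Every automorphism of $Y$ induces a M\"obius transformation $\mu$ of the
$x$-line that does not depend on~$s$. Letting $s\to\infty$ shows that in
either case $\mu$ preserves $\{\pm k\}$. Now let $s\to0$.

In the first case $\mu(\infty)=0$, so $\mu(x)=\pm r/x$. Then $\mu$ must
preserve the roots of $Q$, which forces $q_0^2=r^4$. This is false.

In the second case $\mu(\infty)=\infty$, so $\mu(x)=\pm x$. The map $-x$
does not preserve $d_1$, because the coefficient $2s(b-2r)$ of $x^3$ is
nonzero. So the automorphism is the hyperelliptic involution, and this
does not preserve~$B$.

Thus $C$ and $C'$ are geometrically non-isomorphic. This completes the
proof of Theorem~\ref{T-main}. \qed

\end{document}
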